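\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}

\title{Double brooms and a quasi-polynomial bound\\ for chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A double broom consists of two disjoint stars and a path joining their centres. Chudnovsky, Scott and Seymour showed that graphs with no induced copy of a fixed double broom have chromatic number bounded in terms of their clique number $\omega$. The bound given by their proof grows at least like a tower of height linear in $\omega$. We reduce it to $\omega^{O(\log \omega)}$, for every double broom. The main step is to partition such a graph into polynomially many sets, each with clique number at most $\omega/2$.
\end{abstract}

\section{Introduction}

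Throughout, graphs are finite, without loops or parallel edges. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and clique number of $G$, and $\omega(X)$ for $\omega(G[X])$. The set of neighbours of a vertex $v$ is $N(v)$. A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$. Logarithms are to base two.

Gy\'arf\'as~\cite{gy1} and Sumner~\cite{sumner} proposed the following.

\begin{thm}\label{conj}
{\bf Conjecture:} For each forest $H$ there is a function $f$ such that $\chi(G)\le f(\omega(G))$ for all $H$-free graphs $G$.
\end{thm}

Published proofs cover only a few families, among them paths~\cite{gy2}, trees of radius two~\cite{kp}, subdivided stars~\cite{scott} and certain multibrooms~\cite{newbrooms}. For general $H$ and fixed clique number, Bierbaumer and Buci\'c~\cite{bb} bound $\chi(G)$ by a power of $\log|G|$.

The first trees with two branch vertices far apart were handled by Chudnovsky, Scott and Seymour~\cite{css}. Their main theorem proves \ref{conj} for a subdivided star with one extra vertex, and for a subdivided star joined to a star by a path between the centres. The second family contains the {\em double brooms}, the trees formed by two disjoint stars and a path between their centres. In that proof, the bound for clique number $\omega$ is at least exponential in the bound for $\omega-1$. So the resulting function grows at least like a tower of height linear in $\omega$.

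Much smaller functions are known for some trees:
\begin{itemize}
\item There is a polynomial bound for double stars (Scott, Seymour and Spirkl~\cite{sss3}), for the five-vertex path (Nguyen~\cite{nguyen}), and for the seven-vertex path (Huang and Zhou~\cite{p7}).
\item Quasi-polynomial bounds were found for the five-vertex path~\cite{sss4}, then for the six-vertex path~\cite{p6}, and very recently for all paths~\cite{paths}.
\end{itemize}
None of these trees has two nonadjacent vertices of degree at least three, and we know of no published improvement on~\cite{css} for double brooms with two such vertices. We will prove:

\begin{thm}\label{main}
For every double broom $H$ there exists $c$ such that every nonnull $H$-free graph $G$ satisfies
$$\chi(G)\le \omega(G)^{c\log\omega(G)}.$$
\end{thm}

This includes all paths and brooms. It does not include the other trees of~\cite{css}, and we do not obtain a polynomial bound; section six discusses both points.

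For $k,d\ge1$, the {\em $(k,d)$-double broom} is made from a path of length $k$ by attaching $d$ leaves to each end. Each double broom is an induced subgraph of one of these. When $k=1$ the tree is a double star, and the theorem of~\cite{sss3} says that $\chi(G)$ is then at most a polynomial in $\omega(G)$. So we may take $k\ge2$, and \ref{main} follows by iterating the next result.

\begin{thm}\label{halve}
Let $k\ge2$ and $d\ge1$, and let $H$ be the $(k,d)$-double broom. There exists $c$ such that for every integer $\kappa\ge2$, the vertex set of every $H$-free graph with clique number at most $\kappa$ can be partitioned into at most $\kappa^c$ sets, each with clique number at most $\kappa/2$.
\end{thm}

The argument of~\cite{css} needs the neighbourhood of a vertex to have much smaller chromatic number than the whole graph. For \ref{halve} we cannot assume this, so we decompose such neighbourhoods recursively. The recursion has depth up to $\kappa$, and we must not lose a factor at each step. To avoid that, we colour all the pieces at a given depth together. The pieces can be ordered so that no vertex has a large clique of neighbours in later pieces. The key point, in section three, is that such an ordering costs only a polynomial factor, because a long sequence of nested orderings would yield a copy of $H$.

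Several ingredients come from earlier work. Passing from a vertex to its neighbours, as in \ref{inherit}, is the step of Gy\'arf\'as' path argument~\cite{gy2}; a version for sets of vertices that start no long induced path appears in~\cite[Lemma 2.2]{p7}. Sorting vertices by their number of neighbours among the leaves of a star, and discarding vertices with few neighbours ahead of them, are ideas from~\cite{css}. The use of common neighbourhoods of large cliques follows~\cite{sss4}. Recursion on the non-neighbourhoods of the vertices of a clique, with the aim of a partition into sets of smaller clique number, is also used in~\cite{paths}. We do not need any theorem of these papers to prove \ref{halve}.

Both theorems are proved at the end of section five. Until then, fix $k\ge2$, $d\ge1$ and $\kappa\ge2$. Let $H$ be the $(k,d)$-double broom, let $n=k+2d+1$ be its number of vertices, and let $G$ be an $H$-free graph with $\omega(G)\le\kappa$. By the Erd\H{o}s--Szekeres bound for Ramsey numbers, every set of at least $\kappa^s$ vertices of $G$ includes a stable set of size $s$.

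\section{Tame vertices}

For $j\ge0$, a {\em $j$-broom} is made from a path $v_0,\dots,v_j$ by attaching $d$ leaves to $v_j$; its {\em root} is $v_0$. Let $R\subseteq V(G)$ and $u\notin R$. We say $u$ is {\em $j$-tame on $R$} if $G$ has no induced $j$-broom with root $u$ and all other vertices in $R$. It is {\em $[a,b]$-tame on $R$} if it is $j$-tame on $R$ for some $j$ with $a\le j\le b$. These properties are preserved when $R$ is replaced by a subset.

\begin{thm}\label{inherit}
Let $u$ be $j$-tame on $R$. If $j=0$, then $u$ has fewer than $\kappa^d$ neighbours in $R$. If $j\ge1$, then every vertex of $N(u)\cap R$ is $(j-1)$-tame on $R\setminus N(u)$.
\end{thm}
\Proof
Any $\kappa^d$ neighbours of $u$ include $d$ that are pairwise nonadjacent, and these form a $0$-broom with $u$. For the second statement, take an induced $(j-1)$-broom with root in $N(u)\cap R$ and all other vertices in $R\setminus N(u)$. Adding $u$ would give an induced $j$-broom with root $u$. This proves \ref{inherit}.\bbox

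An {\em arc} is an ordered pair of adjacent vertices, and the first is its {\em tail}. A set $I$ of arcs is {\em $m$-thin} if no vertex is the tail of more than $m$ of them. An edge is {\em in $I$} if one of its two orientations belongs to $I$. A set is {\em complete} to a vertex $v$ if it is included in $N(v)$, and complete to a set $K$ if it is complete to each vertex of $K$.

\begin{thm}\label{layers}
Let $j\ge0$, and let $A,R\subseteq V(G)$ be disjoint, such that every vertex of $A$ is $[0,j]$-tame on $R$. Then $R$ can be partitioned into a set $T$ and sets called {\em cells}, each cell having a {\em level} in $\{1,\dots,j\}$, and there is a $\kappa^d$-thin set $I$ of arcs of $G[A\cup R]$, with the following properties:
\begin{itemize}
\item no arc of $I$ has its tail in $T$, and every edge between $T$ and $(A\cup R)\setminus T$ is in $I$;
\item every edge between two different cells of the same level is in $I$;
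\item every cell is complete to some vertex of $A\cup R$; and
\item if $C$ is a cell, and $u$ belongs to $A$ or to a cell of smaller level, then either $u$ is $[1,j]$-tame on $C$, or every edge between $u$ and $C$ is in $I$.
\end{itemize}
\end{thm}
\Proof
We use induction on $j$, and for fixed $j$ on $|A|$. If $A=\emptyset$, take $T=R$. If some $a\in A$ is $0$-tame on $R$, apply the inductive hypothesis to $A\setminus\{a\}$ and $R$, and add to $I$ all arcs from $a$ to $R$. There are fewer than $\kappa^d$ of them, by \ref{inherit}.

So we may assume that $j\ge1$ and every vertex of $A$ is $[1,j]$-tame on $R$. Choose $a\in A$, and let $D=N(a)\cap R$. By \ref{inherit}, every vertex of $D$ is $[0,j-1]$-tame on $R\setminus D$. Apply the result for $j-1$ to $D$ and $R\setminus D$, obtaining a set $T'$, a set of arcs $I'$, and cells. Increase the levels of these cells by one, and make $D$ a cell of level one. Call all these the {\em first} cells. Next apply the inductive hypothesis to $A\setminus\{a\}$ and $T'$, obtaining a set $T$, a set of arcs $I''$, and the {\em second} cells. Let $I=I'\cup I''$.

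The tails of $I'$ lie in $R\setminus T'$, and those of $I''$ lie in $(A\cup T')\setminus T$. So $I$ is $\kappa^d$-thin and has no tail in $T$. Every edge between a first cell and $T'$ is in $I'$, and $a$ has no neighbour in $T'$. This gives the first two bullets. The third holds since $D$ is complete to $a$.

The fourth bullet is clear when $u\in A$. If $C$ and the cell containing $u$ are both first cells, or both second cells, it is inherited from the corresponding application. Otherwise all edges between the two cells are in $I'$. This proves \ref{layers}.\bbox

\section{Light orderings}

For a real number $g>0$, a {\em $g$-clique} is a clique with at least $g$ vertices, and a set is {\em $g$-light} if it includes no $g$-clique. A function $\phi:U\to\mathbb Z$, where $U\subseteq V(G)$, is {\em $g$-light} if for every $z\in U$ the set
$$\{y\in N(z)\cap U:\phi(y)>\phi(z)\}$$
is $g$-light. The nonempty sets $\phi^{-1}(i)$ are the {\em fibres} of $\phi$.

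Define $\delta_0=1/8$, and for $\ell\ge0$ let
$$\delta_{\ell+1}=\frac{\delta_\ell^2}{8(n+1)(k+1)},\qquad s_\ell=\delta_\ell\kappa,\qquad g_{\ell+1}=\frac{s_\ell}{2(n+1)}.$$
Each $1/\delta_\ell$ is an integer that does not depend on $\kappa$.

Let $V_0=V(G)$. A {\em frame of depth $\ell$} is a sequence $(U_t,\phi_t,V_t,\sigma_t)$ $(1\le t\le\ell)$ such that for each $t$:
\begin{itemize}
\item $V_t\subseteq U_t\subseteq V_{t-1}$, and $\phi_t:U_t\to\mathbb Z$ is $g_t$-light; and
\item $\sigma_t\in\{1,-1\}^{t-1}$, and every vertex of $V_t$ has both type $\sigma_t$ and type $-\sigma_t$.
\end{itemize}
Here $z\in U_t$ has {\em type} $\sigma\in\{1,-1\}^{t-1}$ if there is an $(ng_t)$-clique $K\subseteq N(z)\cap U_t$ such that every $y\in K$ satisfies $\phi_t(y)=\phi_t(z)$ and
$$\operatorname{sign}(\phi_r(y)-\phi_r(z))=\sigma(r)\qquad(1\le r<t).$$
A vertex may have several types, or none. There is just one frame of depth zero.

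\begin{thm}\label{deep}
In every frame of depth $\ell=2^n$, the set $V_\ell$ is empty.
\end{thm}
\Proof
Suppose that $V_\ell\ne\emptyset$. Let $S_1=\{1,\dots,\ell\}$. Given $S_i$, let $t_i$ be its largest member, and choose $S_{i+1}\subseteq S_i\setminus\{t_i\}$ with $|S_{i+1}|\ge(|S_i|-1)/2$ such that $\sigma_{t_i}$ is constant on $S_{i+1}$. Then $S_1,\dots,S_n$ are all nonempty.

The tree $H$ can be grown from a single {\em active} vertex in $n-1$ steps. Each step adds a leaf adjacent to the active vertex, and either the new vertex becomes active or the active vertex is unchanged. (Start at one centre, add its leaves, follow the path, and then add the leaves of the other centre.) We imitate this in $G$, maintaining the following for $i=1,\dots,n$:
\begin{quote}
the first $i$ vertices lie in $V_{t_i}$ and induce the correct subtree; and if $x$ is the active one, then $\phi_r(y)<\phi_r(x)$ for each of the others $y$ and each $r\in S_i$.
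\end{quote}
For $i=1$, any vertex of $V_\ell$ will do. Suppose this holds for some $i<n$, and let $t=t_i$. The vertex $x$ has types $\sigma_t$ and $-\sigma_t$, and $\sigma_t$ is constant on $S_{i+1}$. So there is an $(ng_t)$-clique $K\subseteq N(x)\cap U_t$, in the same fibre of $\phi_t$ as $x$, such that $\phi_r(v)-\phi_r(x)$ has a sign of our choice, the same for all $v\in K$ and $r\in S_{i+1}$. We choose the positive sign if the new vertex is to become active, and the negative sign otherwise.

Each vertex $y\ne x$ already chosen has $\phi_t(y)<\phi_t(x)$. Hence $y\notin K$, and $y$ has fewer than $g_t$ neighbours in $K$, because $\phi_t$ is $g_t$-light. Consequently some $v\in K$ is adjacent to none of these vertices $y$. Add $v$ to the tree. Since $U_t\subseteq V_{t-1}\subseteq V_{t_{i+1}}$, the statement holds for $i+1$.

For $i=n$ we obtain an induced copy of $H$, which is impossible. This proves \ref{deep}.\bbox

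Fix a frame of depth $\ell$, and let $s>0$. An {\em $s$-link} is a pair $(A,B)$ of disjoint $s$-cliques in $V_\ell$, complete to each other, such that for $1\le r\le\ell$ the numbers $\phi_r(b)-\phi_r(a)$ $(a\in A,\ b\in B)$ are all positive or all negative. For $X\subseteq V_\ell$, let $\mu(X,s)$ be the least number of sets in a partition of $X$ such that no set includes $A\cup B$ for an $s$-link $(A,B)$. This is increasing and subadditive in $X$, and decreasing in $s$.

If $I$ is an $m$-thin set of arcs, where $m$ is an integer, then the graph formed by the edges in $I$ is $2m$-degenerate, and so is $(2m+1)$-colourable. Since the vertex set of a link is a clique, we deduce:

\begin{thm}\label{thin}
Let $X\subseteq V_\ell$ be partitioned into sets $X_i$, such that every edge between two of them is in an $m$-thin set of arcs. Then $\mu(X,s)\le(2m+1)\max_i\mu(X_i,s)$.
\end{thm}

The next result is an analogue for light orderings. We pay for it by increasing $s$ slightly and by using a bound for deeper frames.

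\begin{thm}\label{light}
Let $\lambda\ge1$ be such that $\mu(V_{\ell+1},s_{\ell+1})\le\lambda$ in every frame of depth $\ell+1$, and let $\Lambda=2^{2^\ell}\lambda$. Fix a frame of depth $\ell$, and let $s\ge s_\ell/2$. Let $U\subseteq V_\ell$, and let $\phi:U\to\mathbb Z$ be $g_{\ell+1}$-light, with $\mu(F,s)\le m$ for each fibre $F$. Then
$$\mu(U,s+s_{\ell+1})\le\Lambda m.$$
\end{thm}
\Proof
Write $g=g_{\ell+1}$ and $\eta=s_{\ell+1}$; thus $s\ge(n+1)g$. Taking $U_{\ell+1}=U$ and $\phi_{\ell+1}=\phi$, we may speak of the types in $\{1,-1\}^\ell$ of a vertex of $U$. Partition $U$ into at most $2^{2^\ell}$ {\em classes}, such that the vertices in a class have the same set of types. We colour each vertex of $U$ with three coordinates.
\begin{itemize}
\item The first coordinate is its class.
\item Suppose that the vertices of a class $Y$ have types $\sigma$ and $-\sigma$, for some $\sigma$. Then appending $(U,\phi,Y,\sigma)$ gives a frame of depth $\ell+1$. So $Y$ can be coloured with at most $\lambda$ colours so that no $\eta$-link of that frame is monochromatic, and this is the second coordinate. On all other classes the second coordinate is constant.
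\item The third coordinate comes from colouring each fibre with at most $m$ colours, so that no $s$-link within the fibre is monochromatic. We use the same colours for all fibres.
\end{itemize}
There are at most $\Lambda m$ colours in total. Suppose that some $(s+\eta)$-link $(A,B)$ is monochromatic, and let $Y$ be the class that includes it. Let $A_0,B_0$ be the subsets of $A,B$ in the lowest fibre that meets $A\cup B$. Since $\phi$ is $g$-light, fewer than $g$ vertices of $A\cup B$ lie outside this fibre. Hence
$$|A_0|,|B_0|>s+\eta-g\ge ng+\eta.$$

For $1\le r\le \ell$, let $\sigma(r)$ be the sign of $\phi_r(b)-\phi_r(a)$ for $a\in A$ and $b\in B$. The vertices of $A_0$ have type $\sigma$, because of the clique $B_0$, and the vertices of $B_0$ have type $-\sigma$, because of $A_0$. So $Y$ is a class for which we formed a deeper frame.

If $|A\setminus A_0|\ge\eta$, then $(A\setminus A_0,B_0)$ is a monochromatic $\eta$-link of that frame, contrary to the choice of the second coordinate. Thus $|A_0|>s$, and in the same way $|B_0|>s$. Now $(A_0,B_0)$ is a monochromatic $s$-link within one fibre, contrary to the choice of the third coordinate. This proves \ref{light}.\bbox

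\section{Splitters}

In this section we fix $\ell$, numbers $\lambda,\Lambda$ as in \ref{light}, a frame of depth $\ell$, a number $s\ge s_\ell/2$ and a set $W\subseteq V_\ell$. Write
$$h=g_{\ell+1}/2,\qquad \mu_j(X)=\mu(X,s+js_{\ell+1}).$$
Let $\tau\ge1$ be such that
\begin{equation}\tag{$*$}
\mu_0(X)\le\tau\ \text{ for every $X\subseteq W$ that is complete to an $h$-clique in $W$.}
\end{equation}
Our goal is to bound $\mu_{k+1}(W)$. Let
$$M=\kappa^{2d},\qquad P=(M\kappa)^{2d},\qquad Q=P\kappa^d,\qquad \Gamma=12kQ^2\kappa^2\Lambda.$$

Let $X\subseteq W$ be nonempty. A {\em $j$-splitter} of $X$ is a list $A_1,\dots,A_p$ of subsets of $X$, with $1\le p\le P$, such that
\begin{itemize}
\item for each $i$, every vertex of $A_i$ is $[0,j]$-tame on $X\setminus A_i$; and
\item $A_1\cap\cdots\cap A_p$ is nonempty, and is the union of disjoint sets $D,E$, where $D$ is complete to some vertex of $X$ and $\mu_0(E)\le M\tau$.
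\end{itemize}
A vertex $r\in X$ is {\em slight in $X$} if $N(r)\cap X$ can be made $h$-light by deleting at most $Q$ vertices. We say $X$ is {\em $j$-reducible} if it has a $j$-splitter or a slight vertex.

For $0\le j\le k$, let $(C_j)$ be the following assertion.
\begin{quote}
If $B,R\subseteq W$ are disjoint, every vertex of $B$ is $[1,j]$-tame on $R$, and every vertex of $R$ is complete to an $h$-clique in $B$, then $\mu_j(R)\le\Gamma^j\tau$.
\end{quote}

\begin{thm}\label{recursion}
Let $0\le j\le k$, and assume $(C_j)$. If $R\subseteq W$ and every nonempty subset of $R$ is $j$-reducible, then $\mu_{j+1}(R)\le\Gamma^{j+1}\tau$.
\end{thm}
\Proof
Let $m=4kQ\Gamma^j\tau$. The main step is the following.

\medskip\noindent
(1) {\em Let $X,B\subseteq R$ be disjoint, such that every vertex of $B$ is $[1,j]$-tame on $X$, and $N(z)\cap B$ is $h$-light for every $z\in X$. Then $X$ can be partitioned into a sequence of {\em blocks}, each with a {\em depth} in $\{1,\dots,\omega(X)\}$, and there is a $(Q\,\omega(X))$-thin set $I$ of arcs of $G[X]$, such that:
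\begin{itemize}
\item $\mu_j(Z)\le m$ for every block $Z$; and
\item if $z$ is in a block $Z$, and $L$ is the union of $B$ and all later blocks with the same depth as $Z$, then the vertices of $L$ that are joined to $z$ by an edge not in $I$ form a $2h$-light set.
\end{itemize}}

\medskip
We use induction on $|X|$, and may assume that $X\ne\emptyset$. Suppose first that $r$ is slight in $X$. Apply the inductive hypothesis to $X\setminus\{r\}$ and $B$, and put $\{r\}$ at the start of the sequence, as a block of depth one. Add to $I$ at most $Q$ arcs with tail $r$, chosen so that the remaining neighbours of $r$ in $X$ form an $h$-light set. The union of two $h$-light sets is $2h$-light, so (1) holds.

We may therefore assume that $X$ has a $j$-splitter $A_1,\dots,A_p$, with sets $D,E$ as in the definition. For each $i$, apply \ref{layers} to $A_i$ and $X\setminus A_i$. This gives a set $T_i$, a set of arcs $I_i$, and cells, which we call {\em $i$-cells}. Let
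$$Y=X\setminus(T_1\cup\cdots\cup T_p).$$
Then $Y$ includes $D\cup E$, and so is nonempty. Let $J$ be the set of arcs in $I_1\cup\cdots\cup I_p$ with tail in $Y$. It is $Q$-thin, and by the first bullet of \ref{layers}, every edge between $Y$ and $X\setminus Y$ is in $J$.

If $y\in Y\setminus(D\cup E)$ and $i$ is least with $y\notin A_i$, then $y$ belongs to an $i$-cell. Consequently $Y\setminus E$ is partitioned by $D$ and the sets
$$C\cap Y\cap A_1\cap\cdots\cap A_{i-1}\qquad(1\le i\le p,\ C\text{ an $i$-cell}).$$
Call the nonempty members of this partition {\em pieces}. A piece other than $D$ has an {\em index} $i$, and a {\em level}, that of $C$. Order these pieces by increasing index, and for equal index by decreasing level, breaking ties arbitrarily; and put $D$ last.

Let $F$ be a piece with index $i$. A vertex $u$ of a later piece belongs either to $A_i$, or to another $i$-cell with level at most that of $F$. So by \ref{layers}, either $u$ is $[1,j]$-tame on $F$, or all edges between $u$ and $F$ are in $J$.

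For each piece $F$, let $B_F$ consist of $B$ and all vertices of later pieces that are $[1,j]$-tame on $F$. Let $F'$ be the set of $z\in F$ such that $N(z)\cap B_F$ is $h$-light. By $(C_j)$,
$$\mu_j(F\setminus F')\le\Gamma^j\tau.$$
If $F=D$, then $B_F=B$ and so $F'=F$. Let $Z_0$ be the union of $E$ and all the sets $F\setminus F'$. Every edge between two pieces with the same index $i$ and the same level is in $I_i$. Hence \ref{thin} implies that
$$\mu_j(Z_0)\le M\tau+Pj(2\kappa^d+1)\Gamma^j\tau\le m.$$

Each piece $F$ is complete to a vertex of $X$, so $|F'|<|X|$ and $\omega(F')\le\omega(X)-1$. Apply the inductive hypothesis to $F'$ and $B_F$, and increase the depths of the resulting blocks by one. Apply it also to $X\setminus Y$ and $B$, leaving those depths unchanged. Our sequence consists of $Z_0$, with depth one (omitted if empty); then the blocks of the sets $F'$, in the order of the pieces; and then the blocks of $X\setminus Y$.

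Let $I$ be the union of $J$ and the sets of arcs from all these applications. A vertex of $Y$ is the tail of at most $Q+Q(\omega(X)-1)$ arcs of $I$, and a vertex of $X\setminus Y$ of at most $Q\,\omega(X)$.

It remains to check the second bullet of (1). For $z\in X\setminus Y$ it is inherited. For $z\in Z_0$, all later blocks of depth one lie in $X\setminus Y$. So every neighbour to be considered lies in $B$, and $N(z)\cap B$ is $h$-light. Finally let $z\in F'$, for a piece $F$. All edges from $z$ to $X\setminus Y$ are in $J$, and so are all edges from $z$ to vertices of later pieces that are not in $B_F$. Hence every neighbour to be considered lies in $B_F$, or in a later block of $F'$ with the same depth as the block of $z$. The bullet follows from the inductive hypothesis for $F'$ and $B_F$. This proves (1).

\medskip
Apply (1) with $X=R$ and $B=\emptyset$. Partition $R$ into at most $\kappa(2Q\kappa+1)$ sets, such that within each set all vertices lie in blocks of the same depth and no edge is in $I$. On each of these sets, the function that maps a vertex to the position of its block is $2h$-light, and each of its fibres is a subset of a block. Since $2h=g_{\ell+1}$, we deduce from \ref{light} that
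$$\mu_{j+1}(R)\le\kappa(2Q\kappa+1)\Lambda m\le\Gamma^{j+1}\tau.$$
This proves \ref{recursion}.\bbox

We use \ref{recursion} first to establish its own hypothesis.

\begin{thm}\label{covered}
$(C_j)$ holds for $0\le j\le k$.
\end{thm}
\Proof
In $(C_0)$ the set $B$ is empty, and therefore so is $R$. Assume $(C_j)$, where $j<k$, and let $B,R$ be as in $(C_{j+1})$. Let $X\subseteq R$ be nonempty. Choose $z\in X$, and an $h$-clique $K\subseteq B$ complete to $z$. For $v\in K$ let $A_v=N(v)\cap X$.

By \ref{inherit}, every vertex of $A_v$ is $[0,j]$-tame on $X\setminus A_v$. The intersection $E$ of the sets $A_v$ contains $z$ and is complete to $K$, so $\mu_0(E)\le\tau$ by $(*)$. Since $|K|\le\kappa\le P$, the sets $A_v$ form a $j$-splitter of $X$, with $D=\emptyset$. Now \ref{recursion} gives $\mu_{j+1}(R)\le\Gamma^{j+1}\tau$. This proves \ref{covered}.\bbox

To use it again we need one more supply of splitters, and these come from the first star of $H$.

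\begin{thm}\label{stars}
Every nonempty $X\subseteq W$ is $k$-reducible. Consequently $\mu_{k+1}(W)\le\Gamma^{k+1}\tau$.
\end{thm}
\Proof
Choose $r\in X$. Suppose that $N(r)\cap X$ does not include $M$ pairwise disjoint $h$-cliques. A maximal collection of pairwise disjoint $h$-cliques in $N(r)\cap X$ then covers at most $M\kappa\le Q$ vertices, and deleting these vertices shows that $r$ is slight.

So we may assume that $K_1,\dots,K_M\subseteq N(r)\cap X$ are pairwise disjoint $h$-cliques. Let $\mathcal S$ be the set of all stable subsets of $K_1\cup\cdots\cup K_M$ of size $2d$. Since $M=\kappa^{2d}$, we have $1\le|\mathcal S|\le P$. For $S\in\mathcal S$, let $A_S$ be the set of vertices in $X$ with a neighbour in $S\cup\{r\}$; it includes $S\cup\{r\}$. We claim that the sets $A_S$ form a $k$-splitter.

\medskip\noindent
(1) {\em For each $S\in\mathcal S$, every $u\in A_S$ is $[0,k]$-tame on $X\setminus A_S$.}

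\medskip
No vertex of $S\cup\{r\}$ has a neighbour in $X\setminus A_S$, so these vertices are $0$-tame. Let $u\in A_S\setminus(S\cup\{r\})$.

If $u$ has $d$ neighbours in $S$, then it is $k$-tame on $X\setminus A_S$, since those $d$ vertices would extend a $k$-broom with root $u$ to an induced copy of $H$. Otherwise there is a set $S'\subseteq S$ of $d$ non-neighbours of $u$. If $u$ is adjacent to $r$, then it is $(k-1)$-tame, since $S'\cup\{r\}$ would extend a $(k-1)$-broom with root $u$ to an induced copy of $H$. If not, then $u$ has a neighbour $b\in S\setminus S'$. In this case $u$ is $(k-2)$-tame, since $S'\cup\{r,b\}$ would extend a $(k-2)$-broom with root $u$ in the same way. As $k\ge2$, this proves (1).

\medskip
The intersection of all the sets $A_S$ contains $r$, and includes the set $D=N(r)\cap X$, which is complete to $r$. Let $E$ be the rest of the intersection.

\medskip\noindent
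(2) {\em Every vertex of $E$ is complete to one of $K_1,\dots,K_M$.}

\medskip
This is true for $r$. Let $z\in E\setminus\{r\}$; then $z$ is nonadjacent to $r$, and so belongs to no $K_i$. If $z$ has a non-neighbour in each $K_i$, then these $M$ vertices include some $S\in\mathcal S$. But then $z\notin A_S$, a contradiction. This proves (2).

\medskip
By (2) and $(*)$, $\mu_0(E)\le M\tau$. So $X$ has a $k$-splitter. The second statement now follows from \ref{recursion} and \ref{covered}. This proves \ref{stars}.\bbox

\section{Halving the clique number}

\begin{thm}\label{allframes}
For $0\le\ell\le2^n$ there exists $c_\ell\ge0$, depending only on $k,d$ and $\ell$, such that $\mu(V_\ell,s_\ell)\le\kappa^{c_\ell}$ in every frame of depth $\ell$.
\end{thm}
\Proof
We use downward induction on $\ell$. For $\ell=2^n$ we may take $c_\ell=0$, by \ref{deep}. Let $\ell<2^n$, and fix a frame of depth $\ell$. Let $\lambda=\kappa^{c_{\ell+1}}$, and define $h$ and $\Gamma$ as in section four. Since $\kappa\ge2$, there exists $\gamma$, depending only on $k,d$ and $\ell$, such that $\Gamma\le\kappa^\gamma$.

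Let $q=4(n+1)/\delta_\ell$. This is an integer, and
$$qh=\kappa,\qquad q(k+1)s_{\ell+1}=s_\ell/2.$$

\noindent
(1) {\em For $0\le i\le q$, every $W\subseteq V_\ell$ with $\omega(W)\le ih$ satisfies}
$$\mu\bigl(W,\ s_\ell/2+i(k+1)s_{\ell+1}\bigr)\le\Gamma^{i(k+1)}.$$

When $i=0$ the set $W$ is empty. Assume that (1) holds for some $i<q$, and let $\omega(W)\le(i+1)h$. A subset of $W$ that is complete to an $h$-clique in $W$ has clique number at most $ih$. So $(*)$ holds with
$$s=s_\ell/2+i(k+1)s_{\ell+1},\qquad\tau=\Gamma^{i(k+1)},$$
and \ref{stars} gives the statement for $i+1$. This proves (1).

\medskip
Taking $i=q$ and $W=V_\ell$ shows that we may set $c_\ell=\gamma q(k+1)$. This proves \ref{allframes}.\bbox

\noindent{\bf Proof of \ref{halve}.}\ \
Apply \ref{allframes} to the frame of depth zero. It gives a partition of $V(G)$ into at most $\kappa^{c_0}$ sets, none of which includes a $(\kappa/8)$-link. At depth zero, every clique with $2\lceil\kappa/8\rceil$ vertices can be divided into such a link. So each set has clique number at most $2\lceil\kappa/8\rceil-1$, which is at most $\kappa/2$ because $\kappa\ge2$. This proves \ref{halve}.\bbox

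\noindent{\bf Proof of \ref{main}.}\ \
As explained in the introduction, we may assume that $H$ is the $(k,d)$-double broom with $k\ge2$. Let $c$ be as in \ref{halve}. We show by induction on $\kappa\ge1$ that every $H$-free graph with clique number at most $\kappa$ has chromatic number at most $\kappa^{c\log\kappa}$. This is clear for $\kappa=1$. For $\kappa\ge2$, colouring the sets of \ref{halve} with disjoint palettes gives the bound
$$\kappa^c\lfloor\kappa/2\rfloor^{c\log\lfloor\kappa/2\rfloor}\le\kappa^c\kappa^{c(\log\kappa-1)}=\kappa^{c\log\kappa}.$$
This proves \ref{main}.\bbox

\section{Two open problems}

First, is there a quasi-polynomial bound for all the trees of~\cite{css}? We have not been able to show this, and our proof uses the shape of $H$ at both ends. In \ref{stars}, a vertex with many neighbours among the leaves of a star is itself the centre of a star. A vertex with neighbours on many long legs need not be the centre of a subdivided star, since it may be complete to those legs. At the other end, \ref{inherit} uses that a vertex which is not the centre of a star has few neighbours. There is no such bound if the star is replaced by a leaf and a long path, as complete bipartite graphs show.

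Second, is there a polynomial bound for every double broom? By \ref{halve} the clique number can be halved at the cost of a factor $\kappa^c$. A polynomial bound would follow if the same cost could reduce it from $\kappa$ to $\kappa^{1-\varepsilon}$, for some fixed $\varepsilon>0$. Our argument does not give this, because it loses a power of $\kappa$ each time \ref{stars} is applied, and so can only afford a bounded number of applications.

\end{document}
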